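\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mg}{\mathrm{mag}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Magnetic fields and Lieb--Thirring constants]{Magnetic fields increase the Lieb--Thirring constants for radial potentials in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every exponent $0\le\gamma<1$ we find, to leading order as $d\to\infty$, the amount by which the best Lieb--Thirring constant for radial potentials on $\R^d$ exceeds its semiclassical value. Magnetic fields enlarge this excess asymptotically by a factor of at least $2^{(1+\gamma)/(1-\gamma)}$, and thus strictly increase the best constant in this class. For the Cwikel--Lieb--Rozenblum inequality the increase occurs for all $d\ge8$. For all $d\ge6$, magnetic operators violate this inequality with the constant conjectured by Lieb and Thirring ($d=6$) and by Glaser, Grosse and Martin ($d\ge7$).
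\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Lieb and Thirring \cite{LT} control the negative eigenvalues $\lambda_j$ of $-\Delta+V$ on $L^2(\R^d)$ by a phase space integral,
\begin{align}
\sum_{j\ge1}|\lambda_j|^\gamma\le C\,L^{\cl}_{\gamma,d}\int_{\R^d}V(x)_-^{\gamma+\frac d2}\dd x\,,\qquad
L^{\cl}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{\frac d2}\Gamma(\gamma+1+\frac d2)}\,.
\label{eq:LT}
\end{align}
We write $a_\pm=\max(\pm a,0)$, and $a_+^0$ is the indicator function of $a>0$. For $d\ge3$ all $\gamma\ge0$ are admissible, and $\gamma=0$ is the Cwikel--Lieb--Rozenblum inequality. Let $C_{\gamma,d}$ be the smallest possible $C$.

Laptev and Weidl \cite{LW} proved that $C_{\gamma,d}=1$ for $\gamma\ge\frac32$. More recently the constants were found for $d=1$ \cite{RS,OAI}, for $d=2$ and small $\gamma$ \cite{FI}, and for $\gamma\ge1$ and large $d$ \cite{CDL}. For $\gamma<1$ Helffer and Robert \cite{HR} showed that $C_{\gamma,d}>1$. For $\gamma=0$ Glaser, Grosse and Martin \cite{GGM} tested \eqref{eq:LT} with multiples of $(1+|x|^2)^{-2}$ and were led to conjecture that $C_{0,d}$ equals
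\begin{align*}
G_d=\sup_{l\ge0}\frac{(2l+d)\,(l+d-1)!}{2\,l!\,\big((l+\frac d2)(l+\frac d2-1)\big)^{\frac d2}}\,.
\end{align*}
For $d\le6$ this is the one-bound-state value proposed by Lieb and Thirring. Further background can be found in \cite{Frank}.

The bound \eqref{eq:LT} also holds for $(-i\nabla+A)^2+V$, with a constant independent of the smooth vector potential $A$. Let $C^{\mg}_{\gamma,d}$ be the smallest such constant. It is a long-standing question whether $C^{\mg}_{\gamma,d}=C_{\gamma,d}$, see \cite{Frank,FLW}. The diamagnetic inequality gives a positive answer for the lowest eigenvalue alone, and \cite{LW} gives one for $\gamma\ge\frac32$.

We show that the answer is negative for radial potentials in high dimensions, whenever $\gamma<1$. Symmetry is in fact needed in only slightly more than half of the variables. Denote by $C_{\gamma,d,m}$ and $C^{\mg}_{\gamma,d,m}$ the best constants among potentials $V$ that are invariant under all rotations of the first $m$ coordinates. Thus $m=d$ is the radial case. No symmetry is imposed on $A$. With the Hurwitz zeta function $\zeta$, put
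\begin{align*}
Z_\gamma=\sup_{0<\theta\le1}\zeta(-\gamma,\theta)\,,\qquad
c_\gamma=\max_{w>0}\left(\frac{Z_\gamma\,w^{1+\gamma}}{\Gamma(1+\gamma)}-\frac{w^2}{24}\right).
\end{align*}
Both numbers are positive, because $\zeta(-\gamma,\cdot)$ is non-constant and has mean zero on $(0,1)$. For instance, $c_0=\frac32$.

\begin{theorem}\label{th:main}
Let $0\le\gamma<1$ and $\beta=\frac{1+\gamma}{1-\gamma}$. As $d\to\infty$,
\begin{align*}
C_{\gamma,d,d}=1+\frac{c_\gamma+o(1)}{d^{\beta}}\,,\qquad
C^{\mg}_{\gamma,d,d}\ge1+\frac{2^\beta c_\gamma+o(1)}{d^{\beta}}\,.
\end{align*}
Moreover, if $\alpha>\frac12$ and $d$ is large enough in terms of $\alpha$ and $\gamma$, then
\begin{align*}
C^{\mg}_{\gamma,d,m}>C_{\gamma,d,m}\qquad\text{for all }\alpha d\le m\le d\,.
\end{align*}
\end{theorem}

For the number of eigenvalues the dimensions can be made explicit.

\begin{theorem}\label{th:CLR}
\begin{enumerate}
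\item[(i)] If $d\ge6$, then $C^{\mg}_{0,d}\ge C^{\mg}_{0,d,d}>G_d$. In particular, $C^{\mg}_{0,6}\ge\frac{16}{9}$, whereas $G_6=\frac53$.
\item[(ii)] If $d\ge8$ and $\min(d,\lceil d/2\rceil+8)\le m\le d$, then $C^{\mg}_{0,d,m}>C_{0,d,m}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not prove that $C^{\mg}_{\gamma,d}>C_{\gamma,d}$, since our non-magnetic upper bound uses the symmetry of $V$. For unrestricted potentials, Theorem \ref{th:CLR}(i) shows that in every dimension $d\ge6$ at least one of the statements $C_{0,d}=G_d$ and $C^{\mg}_{0,d}=C_{0,d}$ is false. It also shows that the conjectured constant cannot be reached in these dimensions by a method that is insensitive to magnetic fields.
\end{remark}

The closest earlier results are the following. Frank, Loss and Weidl \cite{FLW} used Landau levels to disprove P\'olya's inequality in a constant magnetic field, and our magnetic examples adapt theirs. They compare with the semiclassical constant, which in \eqref{eq:LT} is already exceeded without a field. To isolate the effect of the field we need a non-magnetic upper bound that is accurate on the small scale $d^{-\beta}$.

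For $\gamma=0$ and $m=d$ the method for such a bound is due to Glaser, Grosse and Martin \cite{GGM}. Separation of variables gives operators on the semi-axis, and a logarithmic substitution turns the angular momentum into a spectral parameter. One then applies the sharp one-dimensional inequality for exponents at least $\frac32$ (see \cite{ELU,Schimmer} for versions of it with a boundary). For $\gamma>0$, integrating this bound over the energy as in \cite{AL} only gives an excess of order $d^{-1}$. The new step here is to use Hein\"avaara's tracial joint spectral measures \cite{Hei}. They allow us to replace the sum over angular momenta by an integral at the same cost as if all operators commuted.

Section \ref{sec:method} contains this argument. The two theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:comp} discusses their scope.

\section{Summation over angular momenta}\label{sec:method}

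We rely on two known results. The first is due to Laptev and Weidl.

\begin{theorem}[\cite{LW}]\label{th:LW}
Let $\gamma\ge\frac32$. Then \eqref{eq:LT} holds with $C=1$ in every dimension. Moreover, if $W$ is a measurable function on $\R$ whose values are non-negative compact operators on a separable Hilbert space, then
\begin{align*}
\Tr\Big(-\frac{\mathrm d^2}{\mathrm dt^2}-W\Big)_-^\gamma\le L^{\cl}_{\gamma,1}\int_\R\Tr W(t)^{\gamma+\frac12}\dd t
\end{align*}
whenever the right side is finite.
\end{theorem}

The second is due to Hein\"avaara.

\begin{theorem}[\cite{Hei}]\label{th:Hei}
For Hermitian matrices $M,B$ there is a positive measure $\mu$ on $\R^2$ with the following property. If $f(t)/t$ is locally integrable on $\R$ and $\widetilde f(x)=\int_0^1f(xt)\frac{1-t}{t}\dd t$, then
\begin{align*}
\Tr\widetilde f(xM+yB)=\int_{\R^2}f(xa+yb)\dd\mu(a,b)\qquad\text{for all }x,y\in\R\,.
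\end{align*}
\end{theorem}

The choice $f(t)=t_+^\gamma$ is admissible for every $\gamma>0$ and gives
\begin{align}
\Tr(xM+yB)_+^\gamma=\gamma(\gamma+1)\int_{\R^2}(xa+yb)_+^\gamma\dd\mu(a,b)\,.
\label{eq:Hei}
\end{align}

Let $m\ge4$. The spherical harmonics of degree $l$ on $\mathbb S^{m-1}$ form a space of dimension
\begin{align}
\mu_l=\frac{2\nu_l}{(m-2)!}\prod_{j=1}^{m-3}\Big(\nu_l+j-\frac{m-2}2\Big)\,,\qquad\nu_l=l+\frac{m-2}2\,.
\label{eq:mult}
\end{align}
Let $S_{\gamma,m}$ be the smallest number such that
\begin{align}
\sum_{l\ge0}\mu_l\,(x^2-\nu_l^2)_+^\gamma\le S_{\gamma,m}\int_0^\infty\frac{2\nu^{m-2}}{(m-2)!}(x^2-\nu^2)_+^\gamma\dd\nu\qquad\text{for all }x>0\,.
\label{eq:S}
\end{align}

\begin{proposition}\label{pr:upper}
If $0\le\gamma<1$ and $4\le m\le d$, then $C_{\gamma,d,m}\le S_{\gamma,m}$.
\end{proposition}

\begin{proof}
By the min--max principle and monotone approximation we may assume that $V\le0$ is bounded and compactly supported. Write $V=V(r,y)$, where $r$ is the length of $(x_1,\dots,x_m)$ and $y\in\R^{d-m}$. If $m=d$, the variable $y$ is absent. For $\nu\ge0$ let $h_\nu$ be the Friedrichs extension of
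\begin{align*}
-\partial_r^2+\frac{\nu^2-\frac14}{r^2}-\Delta_y+V
\end{align*}
from $\mathcal D=C_0^\infty(\R_+\times\R^{d-m})$, and put $F(\nu)=\Tr(h_\nu)_-^\gamma$. Since $\{r=0\}$ has zero capacity, separation of variables gives
\begin{align*}
\Tr(-\Delta+V)_-^\gamma=\sum_{l\ge0}\mu_lF(\nu_l)\,.
\end{align*}

We first show that
\begin{align}
\sum_{l\ge0}\mu_lF(\nu_l)\le S_{\gamma,m}\int_0^\infty\frac{2\nu^{m-2}}{(m-2)!}F(\nu)\dd\nu\,.
\label{eq:sumint}
\end{align}
Let $X\subset\mathcal D$ be a finite-dimensional subspace, and let $M$ and $B>0$ be the compressions of $-h_0$ and $r^{-2}$ to $X$. Put $F_X(\nu)=\Tr(M-\nu^2B)_+^\gamma$. We claim that $F_X$ is a superposition of the functions $\nu\mapsto(x^2-\nu^2)_+^\gamma$, $x>0$, with non-negative weights.

For $\gamma=0$ this holds because $F_X(\nu)$ counts the eigenvalues of $B^{-1/2}MB^{-1/2}$ above $\nu^2$. For $\gamma>0$ we use \eqref{eq:Hei}. Since $(-B)_+=0$, the measure $\mu$ is concentrated on $\{b\ge0\}$. Since $F_X(\nu)=0$ for large $\nu$, it does not charge $\{a>0,\,b=0\}$. Hence
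\begin{align*}
F_X(\nu)=\gamma(\gamma+1)\int_{a,b>0}b^\gamma\Big(\frac ab-\nu^2\Big)_+^\gamma\dd\mu(a,b)\,,
\end{align*}
as claimed. By \eqref{eq:S} and Tonelli's theorem, \eqref{eq:sumint} holds for $F_X$. The min--max principle shows that $F_X\le F$, and that $F_X(\nu_l)$ increases to $F(\nu_l)$ as $X$ exhausts $\mathcal D$. This proves \eqref{eq:sumint}.

It remains to bound the integral. For $E\ge0$ let $N(\nu,E)$ be the number of eigenvalues of $h_\nu$ below $-E$. The substitution $u(r,y)=r^{1/2}f(\log r,y)$ transforms the quadratic form of $h_\nu+E$ into that of $K_E+\nu^2$, where
\begin{align*}
K_E=-\partial_t^2+\e^{2t}\big(-\Delta_y+V(\e^t,y)+E\big)\qquad\text{on }L^2(\R\times\R^{d-m})\,.
\end{align*}
Thus $N(\nu,E)$ is the number of eigenvalues of $K_E$ below $-\nu^2$. As $\frac{m-1}2\ge\frac32$, Theorem \ref{th:LW} applies with $W(t)=\e^{2t}(-\Delta_y+V(\e^t,\cdot)+E)_-$, and then once more in the variable $y$. This gives
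\begin{align*}
\int_0^\infty\frac{2\nu^{m-2}}{(m-2)!}N(\nu,E)\dd\nu
&=\frac{2}{(m-1)!}\Tr(K_E)_-^{\frac{m-1}2}\\
&\le\frac{2L^{\cl}_{\frac{m-1}2,1}L^{\cl}_{\frac m2,d-m}}{(m-1)!}\iint(V+E)_-^{\frac d2}\,r^{m-1}\dd r\dd y\\
&=L^{\cl}_{0,d}\int_{\R^d}(V+E)_-^{\frac d2}\dd x\,.
\end{align*}
The last step uses $L^{\cl}_{0,m}L^{\cl}_{m/2,d-m}=L^{\cl}_{0,d}$ and
\begin{align*}
\frac{2}{(m-1)!}L^{\cl}_{\frac{m-1}2,1}=\frac{2^{1-m}}{\Gamma(\frac m2)\Gamma(\frac m2+1)}=|\mathbb S^{m-1}|\,L^{\cl}_{0,m}\,.
\end{align*}
If $\gamma=0$ we take $E=0$, and otherwise we integrate against $\gamma E^{\gamma-1}\dd E$. In both cases the integral in \eqref{eq:sumint} is at most $L^{\cl}_{\gamma,d}\int V_-^{\gamma+d/2}\dd x$.
\end{proof}

\section{The proofs of Theorem \ref{th:main} and Theorem \ref{th:CLR}}\label{sec:proof}

\subsection{Oscillators and Landau levels}
Our lower bounds involve the excess factor of the $n$-dimensional harmonic oscillator,
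\begin{align}
\Lambda_{\gamma,n}=\sup_{x>0}\frac{\Gamma(n+\gamma+1)}{\Gamma(\gamma+1)\,x^{n+\gamma}}\sum_{k\ge0}\binom{k+n-1}{n-1}\Big(x-k-\frac n2\Big)_+^\gamma\,.
\label{eq:Lambda}
\end{align}
A magnetic field combines two coordinates into a single oscillator, and thereby halves the effective dimension.

\begin{proposition}\label{pr:lower}
If $0\le\gamma<1$ and $d\ge3$, then
\begin{align*}
C_{\gamma,d,d}\ge\Lambda_{\gamma,d}\,,\qquad C^{\mg}_{\gamma,d,d}\ge\Lambda_{\gamma,\lceil d/2\rceil}\,.
\end{align*}
\end{proposition}

\begin{proof}
The first bound follows, as in \cite{HR}, by taking $V(x)=-(z-|x|^2)_+\le|x|^2-z$ and inserting the oscillator eigenvalues $2k+d$.

For the second bound put $n=\lceil d/2\rceil$ and $q=d-n$. Let $A_0$ generate a constant unit field in each of the planes $(x_1,x_2),\dots,(x_{2q-1},x_{2q})$. For $z>0$ and $L>\sqrt z$ set
\begin{align*}
Q&=(0,L)^d\,,& v&=-z&&\text{if $d$ is even,}\\
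Q&=(0,L)^{d-1}\times(-L,L)\,,& v&=-(z-x_d^2)_+&&\text{if $d$ is odd.}
\end{align*}
Let $H_Q$ be $(-i\nabla+A_0)^2+v$ on $Q$ with Dirichlet conditions.

For fixed $j\ge0$ and $0<\delta<1$, the Dirichlet magnetic Laplacian with unit field on $(0,L)^2$ has $L^2/(2\pi)+o(L^2)$ eigenvalues within distance $\delta$ of the Landau level $2j+1$, see \cite{CdV,FLW}. The Dirichlet eigenvalues of $-\partial_s^2+s^2$ on $(-L,L)$ also tend to the numbers $2j+1$. Taking tensor products, we find
\begin{align*}
\liminf_{L\to\infty}L^{-2q}\Tr(H_Q)_-^\gamma\ge(2\pi)^{-q}\sum_{k\ge0}\binom{k+n-1}{n-1}(z-2k-n)_+^\gamma\,.
\end{align*}
On the other hand, for either parity of $d$,
\begin{align*}
L^{-2q}L^{\cl}_{\gamma,d}\int_Qv_-^{\gamma+\frac d2}\dd x
=\int_{\R^{2n}}(z-|\eta|^2)_+^\gamma\frac{\mathrm d\eta}{(2\pi)^d}
=\frac{\pi^n\,\Gamma(\gamma+1)\,z^{n+\gamma}}{(2\pi)^d\,\Gamma(n+\gamma+1)}\,.
\end{align*}
The quotient of the two right sides is the expression in \eqref{eq:Lambda} at $x=z/2$. Given $C<\Lambda_{\gamma,n}$, we can therefore fix $z$, $L$ and a finite-dimensional space $X\subset C_0^\infty(Q)$ such that the compression $H_X$ of $H_Q$ is negative definite and
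\begin{align}
\Tr(H_X)_-^\gamma>C\,L^{\cl}_{\gamma,d}\int_Qv_-^{\gamma+\frac d2}\dd x\,.
\label{eq:box}
\end{align}

We now place many copies of $Q$ in a radial potential $V_R$ and let $R\to\infty$. If $d$ is even, let $V_R=-z$ on $\{|x|<R\}$ and $V_R=0$ elsewhere. Disjoint translates of $Q$ fill this ball up to a fraction $o(1)$.

If $d$ is odd, let $V_R(x)=-(z-(|x|-R)^2)_+$. Divide the sphere $\{|x|=R\}$ into pieces by radially projecting a grid of mesh about $R^{1/4}$ from the faces of the circumscribed cube. For each piece, tile the tangent hyperplane at one of its points with cubes of side $L$, and thicken these to copies of $Q$. Keep the copies that lie in the cone over the piece. They are disjoint, and only a fraction $O(R^{-1/4})$ of the area is lost. In the coordinates of each copy, $|x|-R=x_d+O(R^{-1/2})$.

In both cases we obtain $N_R$ disjoint congruent copies of $Q$, on which $V_R-v\to0$ uniformly, and
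\begin{align*}
\int_{\R^d}(V_R)_-^{\gamma+\frac d2}\dd x=(1+o(1))\,N_R\int_Qv_-^{\gamma+\frac d2}\dd x\,.
\end{align*}
Choose $\chi\in C_0^\infty(Q)$ equal to $1$ on the supports of all functions in $X$. Transport $X$ and $\chi A_0$ to each copy by the corresponding rigid motion. This defines a trial space and a vector potential $A\in C_0^\infty(\R^d;\R^d)$. By the min--max principle,
\begin{align*}
\Tr\big((-i\nabla+A)^2+V_R\big)_-^\gamma\ge(1+o(1))\,N_R\Tr(H_X)_-^\gamma\,.
\end{align*}
Together with \eqref{eq:box} this gives $C^{\mg}_{\gamma,d,d}\ge C$.
\end{proof}

Radial potentials belong to all of our symmetry classes. Hence, for $4\le m\le d$,
\begin{align}
\Lambda_{\gamma,d}\le C_{\gamma,d,d}\le C_{\gamma,d,m}\le S_{\gamma,m}\,,\qquad
C^{\mg}_{\gamma,d,m}\ge\Lambda_{\gamma,\lceil d/2\rceil}\,.
\label{eq:chain}
\end{align}
It remains to estimate these explicit quantities. Pairing the factors $j$ and $n-j$ shows that, for $\nu\ge\frac n2$,
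\begin{align}
1-\frac{\sigma_n}{\nu^2}\le\prod_{j=1}^{n-1}\Big(1+\frac{j-\frac n2}{\nu}\Big)\le\e^{-\sigma_n/\nu^2}\,,\qquad\sigma_n=\frac{n(n-1)(n-2)}{24}\,.
\label{eq:prod}
\end{align}

\subsection{The proof of Theorem \ref{th:main}}
We need a uniform version of the Euler--Maclaurin formula.

\begin{lemma}\label{lem:EM}
Let $0\le\gamma<1$, $b\in\{0,\gamma\}$, $a\ge4$ and $0<\theta\le1$. Let $x>0$ satisfy $\omega:=a/x\le2$. Put $g(u)=(1-\frac ux)^a(1-\frac u{2x})^b$ for $0\le u\le x$ and $g(u)=0$ for $u>x$. Then
\begin{align*}
\frac{\sum_{j\ge0}(\theta+j)^\gamma g(\theta+j)}{\int_0^\infty u^\gamma g(u)\dd u}=1+\frac{\zeta(-\gamma,\theta)}{I_{a,b}}\,\omega^{1+\gamma}+O(\omega^2)\,.
\end{align*}
The implied constant depends only on $\gamma$. The number $I_{a,b}$ is independent of $x$ and $\theta$, and tends to $\Gamma(1+\gamma)$ as $a\to\infty$.
\end{lemma}

\begin{proof}
The denominator equals $I_{a,b}\,\omega^{-1-\gamma}$ with
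\begin{align*}
I_{a,b}=\int_0^aw^\gamma\Big(1-\frac wa\Big)^a\Big(1-\frac w{2a}\Big)^b\dd w\,.
\end{align*}
This is bounded away from zero and has the stated limit. Define
\begin{align*}
P(u)=\sum_{j\ge0,\ \theta+j\le u}(\theta+j)^\gamma-\frac{u^{1+\gamma}}{1+\gamma}-\zeta(-\gamma,\theta)\,.
\end{align*}
Uniformly in $\theta$, this function is bounded on $[0,2]$. For $u\ge2$ the Euler--Maclaurin formula gives
\begin{align*}
P(u)=u^\gamma\big(\tfrac12-\{u-\theta\}\big)+O(u^{\gamma-1})\,,
\end{align*}
where $\{\cdot\}$ is the fractional part and the error term vanishes if $\gamma=0$. The periodic factor has mean zero, so $P_1(u)=\int_0^uP$ is $O(1+u^\gamma)$. Two integrations by parts yield
\begin{align*}
\sum_{j\ge0}(\theta+j)^\gamma g(\theta+j)-\int_0^\infty u^\gamma g\dd u=\int_0^\infty g\dd P=\zeta(-\gamma,\theta)+\int_0^\infty P_1g''\dd u\,.
\end{align*}
Since $g''(u)=O(\omega^2\e^{-\omega u/2})$, the last integral is $O(\omega+\omega^{1-\gamma})=O(\omega^{1-\gamma})$. Dividing by the denominator completes the proof.
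\end{proof}

We begin with the upper bound for $S_{\gamma,m}$. The sum in \eqref{eq:S} vanishes unless $x>\frac{m-2}2$, so we may assume that $\omega=(m-2)/x<2$. By \eqref{eq:mult} and \eqref{eq:prod},
\begin{align*}
\mu_l\le\frac{2\nu_l^{m-2}}{(m-2)!}\,\e^{-\sigma_{m-2}/x^2}\qquad\text{if }\nu_l<x\,.
\end{align*}
We insert this and enlarge the sum to all $\nu\in\frac{m-2}2+\mathbb Z$ with $0<\nu<x$. After the substitution $u=x-\nu$, Lemma \ref{lem:EM} applies with $a=m-2$ and $b=\gamma$. As $m\to\infty$, we obtain
\begin{align*}
\log S_{\gamma,m}\le\sup_{\omega>0}\left(\frac{Z_\gamma}{I_{m-2,\gamma}}\,\omega^{1+\gamma}-\Big(\frac m{24}+O(1)\Big)\omega^2\right).
\end{align*}
Setting $\omega=w\,m^{-1/(1-\gamma)}$, we conclude that
\begin{align}
S_{\gamma,m}\le1+(c_\gamma+o(1))\,m^{-\beta}\,.
\label{eq:Sasy}
\end{align}

Next we bound $\Lambda_{\gamma,n}$ from below. With $\nu=k+\frac n2$, inequality \eqref{eq:prod} gives
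\begin{align*}
(n-1)!\binom{k+n-1}{n-1}\ge\nu^{n-1}-\sigma_n\nu^{n-3}\,.
\end{align*}
For $n\ge9$ the right side is negative when $0<\nu<\frac n2$. Therefore
\begin{align*}
\Lambda_{\gamma,n}\ge\frac{\sum_\nu(\nu^{n-1}-\sigma_n\nu^{n-3})(x-\nu)^\gamma}{\int_0^x\nu^{n-1}(x-\nu)^\gamma\dd\nu}\,,
\end{align*}
where $\nu$ runs over all points of $\frac n2+\mathbb Z$ in $(0,x)$. Fix $w>0$ and $0<\theta\le1$. Choose $x\in\frac n2+\theta+\mathbb Z$ such that $n/x=(w+o(1))\,n^{-1/(1-\gamma)}$. We apply Lemma \ref{lem:EM} with $b=0$ to the two sums, with $a=n-1$ and $a=n-3$. The quotient of the corresponding integrals is
\begin{align*}
\frac{\int_0^x\nu^{n-3}(x-\nu)^\gamma\dd\nu}{\int_0^x\nu^{n-1}(x-\nu)^\gamma\dd\nu}=\frac{(n+\gamma)(n+\gamma-1)}{(n-1)(n-2)\,x^2}\,.
\end{align*}
Since $(n/x)^2=O(n^{-\beta-1})$, it follows that
\begin{align*}
\Lambda_{\gamma,n}\ge1+\left(\frac{\zeta(-\gamma,\theta)\,w^{1+\gamma}}{\Gamma(1+\gamma)}-\frac{w^2}{24}+o(1)\right)n^{-\beta}\,.
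\end{align*}
As $w$ and $\theta$ were arbitrary,
\begin{align}
\Lambda_{\gamma,n}\ge1+(c_\gamma+o(1))\,n^{-\beta}\,.
\label{eq:Lasy}
\end{align}

Inserting \eqref{eq:Sasy} and \eqref{eq:Lasy} into \eqref{eq:chain} with $m=d$ gives both asymptotic statements. If $m\ge\alpha d$, then $C_{\gamma,d,m}\le1+(\alpha^{-\beta}c_\gamma+o(1))d^{-\beta}$. The strict inequality follows because $\alpha^{-\beta}<2^\beta$.\qed

\subsection{The proof of Theorem \ref{th:CLR}}
For $\gamma=0$ the sums in \eqref{eq:S} and \eqref{eq:Lambda} can be evaluated. One finds $\Lambda_{0,n}=\sup_kp(n,k)$ and $S_{0,m}=\sup_ls(m,l)$, where
\begin{align*}
p(n,k)=\frac{(k+n)!}{k!\,(k+\frac n2)^n}\,,\qquad
s(m,l)=\frac{(2l+m-1)\,(l+m-2)!}{2\,l!\,\nu_l^{m-1}}\,.
\end{align*}
We record some values of $p$, rounded down.
\begin{center}
\begin{tabular}{c|cccccccc}
$n$&3&4&5&6&7&8&9&10\\\hline
$k$&0&0&1&3&5&8&9&11\\
$p(n,k)$&$16/9$&$3/2$&1.370&1.296&1.245&1.206&1.184&1.164
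\end{tabular}
\end{center}

\begin{lemma}\label{lem:explicit}
For $n\ge3$ and $m\ge8$,
\begin{align*}
\log\Lambda_{0,n}\ge\frac3{2(n+1)}\,,\qquad
\log S_{0,m}\le\frac{3(m-1)^2}{2(m-2)(m-3)(m-4)}<\frac3{2(m-7)}\,.
\end{align*}
\end{lemma}

\begin{proof}
For $n\le10$ the first bound follows from the table. Let $n\ge11$ and choose $k$ such that $y=k+\frac{n+1}2$ lies in $[\frac{n^2}6,\frac{n^2}6+1)$. Then
\begin{align*}
\log p(n,k)&=-n\log\Big(1-\frac1{2y}\Big)+\frac12\sum_{j=1}^n\log\Big(1-\frac{(j-\frac{n+1}2)^2}{y^2}\Big)\\
&\ge\frac n{2y}-\frac{n(n^2-1)}{24\,(y^2-\frac{n^2}4)}\,.
\end{align*}
Put $u=n^2/(6y)$, so that $0\le1-u\le6/n^2$. Since $y^2-\frac{n^2}4\ge y^2(1-\frac9{n^2})$,
\begin{align*}
\log p(n,k)\ge\frac3{2n}\Big(2u-\frac{n^2-1}{n^2-9}\,u^2\Big)\ge\frac3{2n}\Big(1-\frac{36}{n^4}-\frac8{n^2-9}\Big)\,.
\end{align*}
The quantity $(n+1)(\frac{36}{n^4}+\frac8{n^2-9})$ decreases in $n$ and is less than $1$ at $n=11$. This proves the first bound.

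For the second bound we write, with $\nu=\nu_l$,
\begin{align}
s(m,l)=\Big(1+\frac1{2\nu}\Big)\Big(1+\frac{m-2}{2\nu}\Big)\prod_{j=1}^{m-3}\Big(1+\frac{j-\frac{m-2}2}{\nu}\Big)\,.
\label{eq:s}
\end{align}
By \eqref{eq:prod},
\begin{align*}
\log s(m,l)\le\frac{m-1}{2\nu}-\frac{\sigma_{m-2}}{\nu^2}\le\frac{(m-1)^2}{16\,\sigma_{m-2}}\,.
\end{align*}
Finally, $(m-2)(m-3)(m-4)-(m-1)^2(m-7)=11m-17>0$.
\end{proof}

We first prove part (ii). Put $n=\lceil d/2\rceil$. If $m\ge n+8$, the lemma gives $S_{0,m}<\Lambda_{0,n}$, and the claim follows from \eqref{eq:chain}. This covers $d\ge16$.

For $8\le d\le15$ only $m=d$ has to be considered. By \eqref{eq:chain} it suffices to find some $m'\le d$ with $S_{0,m'}<\Lambda_{0,n}$. The right side of \eqref{eq:s} is log-concave in $1/\nu$, so a local maximum of $l\mapsto s(m',l)$ is global. For $m'=8,9,11$ it occurs at $l=2,4,7$, respectively. Using the lemma for $m'=15$, we obtain
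\begin{align*}
S_{0,8}<1.420\,,\quad S_{0,9}<1.330\,,\quad S_{0,11}<1.232\,,\quad S_{0,15}\le\e^{49/286}<1.187\,.
\end{align*}
Comparison with the table settles, in this order, $d=8$, $d\in\{9,10\}$, $11\le d\le14$ and $d=15$.

We turn to part (i). The potentials that produce $G_d$ are radial \cite{GGM}, so $G_d\le C_{0,d,d}$. For $d\ge8$ the claim thus follows from part (ii).

For $d=6$ and $x=l+3$, the expression defining $G_6$ is
\begin{align*}
\frac{(x+1)(x^2-4)}{x(x-1)^2}=\frac53-\frac{(x-3)(x-4)(2x+1)}{3x(x-1)^2}\,.
\end{align*}
Hence $G_6=\frac53<\frac{16}9\le\Lambda_{0,3}$.

For $d=7$ and $u=1/(l+\frac72)$, the expression defining $G_7$ is
\begin{align*}
\big(1-\tfrac14u^2\big)\big(1-\tfrac94u^2\big)\big(1-\tfrac{25}4u^2\big)(1-u)^{-\frac72}\,.
\end{align*}
For $l=0,1,2$ it is less than $1.272$, $1.463$ and $1.471$, respectively. For $l\ge3$ we have $u\le\frac2{13}$ and $-\log(1-u)\le u+\frac{13}{22}u^2$. The logarithm of the expression is then at most $\frac72u-6u^2<0.397<\log\frac32$. Hence $G_7<\frac32\le\Lambda_{0,4}$. In both dimensions Proposition \ref{pr:lower} completes the proof.\qed

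\section{Comparison and extensions}\label{sec:comp}

\subsection{Comparison to earlier bounds}
The proof of Theorem \ref{th:main} shows that the harmonic oscillator used in \cite{HR} is, to leading order in the excess, the worst radial potential in high dimensions. For $\gamma=0$ we obtain $C_{0,d,d}=1+\frac3{2d}+O(d^{-2})$ from \eqref{eq:chain} and Lemma \ref{lem:explicit}. Expansions of this kind for the Coulomb potential, together with a comparison to $G_d$, can be found in \cite{CWZ}.

The examples of Proposition \ref{pr:lower} give nothing for $\gamma\ge1$, because then $\Lambda_{\gamma,n}=1$ by \cite{dlB}. For even $d$ they can be realised with a constant field, since the copies of $X$ may be moved by magnetic translations. The number $\Lambda_{\gamma,1}=2(\gamma/(\gamma+1))^\gamma$ is the planar excess factor of \cite{FLW}.

\subsection{Operators of higher order}
For high powers of the Laplacian the effect of a field is large enough to be detected by a non-sharp upper bound. No symmetry is then needed.

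\begin{proposition}
Let $s\ge7$ be an integer. The best constant $L$ in
\begin{align*}
\Tr\big(((-i\nabla+A)^2)^s+V\big)_-\le L\int_{\R^2}V_-^{1+\frac1s}\dd x\,,
\end{align*}
taken over all potentials $V$, is strictly larger for a non-zero constant magnetic field than for $A=0$.
\end{proposition}

\begin{proof}
For $A=0$ we use Rumin's argument \cite{Rumin}. Let $\rho$ be the density of a finite orthonormal family $(u_j)$ in $H^s(\R^2)$. By Bessel's inequality, the parts of the $u_j$ with frequencies $|\xi|^{2s}\le E$ have density at most $E^{1/s}/(4\pi)$. The triangle inequality bounds the density of the remaining parts from below, and integration over $E$ gives
\begin{align*}
\sum_j\|(-\Delta)^{\frac s2}u_j\|^2\ge\int_{\R^2}\int_0^\infty\Big(\sqrt\rho-\sqrt{E^{1/s}/(4\pi)}\Big)_+^2\dd E\dd x=K\int_{\R^2}\rho^{1+s}\dd x\,,
\end{align*}
where $K=(4\pi)^s/((s+1)(2s+1))$. Maximising $V_-\rho-K\rho^{1+s}$ over $\rho$ yields $L\le s(s+1)^{-1-1/s}K^{-1/s}$.

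By scaling we may take the field to have unit strength. Let $V=-(s+1)$ on $\{|x|<R\}$ and $V=0$ elsewh. The lowest Landau level has an orthonormal basis with densities proportional to $|x|^{2k}\e^{-|x|^2/2}$. For fixed $\delta>0$, the functions with $k\le(1-\delta)R^2/2$ have mass $1-o(1)$ in the disc, uniformly as $R\to\infty$. Each contributes $s-o(1)$ to the trace. Letting $\delta\to0$, we find $L\ge s(s+1)^{-1-1/s}/(2\pi)$. This exceeds the previous bound if $2^s>(s+1)(2s+1)$, which holds for $s\ge7$.
\end{proof}

For $s=1$, the analogous statement for arbitrary potentials would follow from Proposition \ref{pr:lower} and \eqref{eq:Lasy} if $C_{\gamma,d}\le1+c\,d^{-\beta}$ held for large $d$ with some $c<2^\beta c_\gamma$. We have not been able to prove such a bound.

\end{document}
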